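\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\input xy
\xyoption{all}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\add}{\mathsf{add}\hspace{.01in}}
\renewcommand{\mod}{\mathsf{mod}\hspace{.01in}}
\newcommand{\proj}{\mathsf{proj}\hspace{.01in}}
\newcommand{\per}{\mathsf{per}\hspace{.01in}}
\newcommand{\tria}{\mathsf{tria}\hspace{.01in}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\gl}{\operatorname{gldim}\nolimits}
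\newcommand{\pd}{\operatorname{pd}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\def\kk{{\mathbf k}}

\begin{document}
\title[Exceptional chains and radical cube zero]{Exceptional chains and algebras with radical cube zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16E10, 16E35, 16E45}

\begin{abstract}
Algebras of global dimension at most two are quasi-hereditary, and so their derived categories have full exceptional sequences.
We prove that such a sequence also exists for every algebra of finite global dimension with radical cube zero, and that it comes from a chain of idempotents.
Neither bound can be raised.
Moreover we show that the global dimension of these algebras can grow quadratically in the number of simple modules, and that they need not be derived equivalent to quasi-hereditary algebras.
\end{abstract}
\maketitle

\section{Introduction}
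\subsection{Background}
A \emph{quasi-hereditary algebra} of Cline, Parshall and Scott \cite{CPS} can be taken apart one simple module at a time without leaving the class of algebras of finite global dimension.
As a consequence, its derived category has a full exceptional sequence and its Cartan determinant is one \cite{BF}.
It is natural to ask which algebras of finite global dimension admit such a reduction.

For global dimension at most two there is a complete answer.
Zacharia \cite{Z} removed simple modules of projective dimension at most one successively, and Dlab and Ringel \cite[Theorem 2]{DR} proved that these algebras are quasi-hereditary.
Tsukamoto \cite[Theorem 4.1]{T}, following Iyama \cite{I}, proved that they are right-strongly quasi-hereditary by constructing total right rejective chains.
In global dimension three the derived category may contain no exceptional object at all \cite{G,H2}.

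In this paper we bound the Loewy length instead of the global dimension.
Algebras of Loewy length four with two simple modules already have arbitrarily large finite global dimension \cite{KK}, and Orlov \cite{O} constructed families of algebras with two simple modules which have no exceptional objects.
For algebras of finite global dimension with radical cube zero, two numerical results are known.
Their Cartan determinant is one \cite{W,FZ}, and their global dimension is at most $n^2-n$, where $n$ is the number of simple modules \cite{ZH}.
We give a structure theorem for these algebras, and show that the quadratic order of the latter bound is correct.

\subsection{Our results}
We work over an algebraically closed field.
An \emph{exceptional chain} (Definition \ref{chain}) is a maximal chain of subcategories of $\proj A$ in which all the endomorphism algebras have finite global dimension, and each step removes a simple module without self-extensions of positive degree.
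Maximal heredity chains give examples.
Our main theorem is the following companion of the theorem of Dlab and Ringel.

\begin{theorem}[Theorem \ref{main} and Corollary \ref{maincor}]\label{intro1}
Let $A$ be a finite dimensional algebra with $J(A)^3=0$ and $\gl A<\infty$.
Then $\Db(\mod A)$ has a full exceptional sequence and $\proj A$ has an exceptional chain.
In particular, there is a primitive idempotent $e$ such that the top $S$ of $eA$ satisfies
\[
\Ext_A^i(S,S)=0\ \text{ for all } i>0,\qquad\text{and}\qquad \gl (1-e)A(1-e)<\infty .
\]
\end{theorem}

Thus an algebra of finite global dimension has a full exceptional sequence as soon as its global dimension is at most two or its Loewy length is at most three.
This fails for an algebra of global dimension three and Loewy length four (Example \ref{fib}).
Ingalls and Paquette \cite{IP} compare the global dimensions of $A$ and $(1-e)A(1-e)$ under assumptions on $\Ext_A^*(S,S)$.
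In Theorem \ref{intro1}, the point is the existence of $e$.

The reduction in our proof does not stay among ordinary algebras, so we prove the first assertion for differential graded (dg) algebras.
This gives a positive answer to a question of Liu, Shen and Zhang \cite[Question 1.3]{LSZ} in the following case.
Here the differential may mix the radical layers, so no grading as in \cite{W} is available.

\begin{theorem}[Theorem \ref{dg}]
Let $A=\kk^n\oplus J$ be a smooth finite dimensional dg algebra in non-positive degrees, where $J$ is a dg ideal with $J^3=0$.
Then $\per A$ has a full exceptional sequence, and the Cartan determinant of $A$ is one.
\end{theorem}

A quasi-hereditary algebra with $n$ simple modules has global dimension at most $2n-2$ \cite{DR}.
Our last result shows that the algebras in Theorem \ref{intro1} can be far from quasi-hereditary.

\begin{theorem}[Theorem \ref{large}]\label{intro3}
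Consider the algebras of finite global dimension with radical cube zero and $n$ simple modules.
\begin{itemize}
\item[{\rm (1)}] For $n\geq4$, one of them has global dimension at least $\lfloor (n+1)^2/4\rfloor$.
\item[{\rm (2)}] For $n\geq7$, one of them is not derived equivalent to any quasi-hereditary algebra.
\end{itemize}
\end{theorem}

By (1), the bound $n^2-n$ of Zimmermann-Huisgen is optimal up to a factor of at most four.
Kalck \cite{Ka} showed earlier, by different examples, that having a full exceptional sequence does not characterize the derived categories of quasi-hereditary algebras.

Note that we do not settle the Cartan determinant conjecture of \cite{Z}, which was recently proved for representation-finite algebras \cite{E,CG}.
Our method gives no information on algebras of Loewy length four.

\section{Preliminaries}

\subsection*{Notation}
Throughout, $\kk$ is an algebraically closed field and modules are right modules.
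Ordinary algebras are basic and finite dimensional over $\kk$.
For such an algebra $A$, we write $J(A)$ for the radical and $e_1,\ldots,e_n$ for a complete set of orthogonal primitive idempotents.
We write $S(i)$, $P(i)$ and $I(i)$ for the corresponding simple, projective and injective modules, and $\Omega$ for the syzygy.
The path $\alpha\beta$ is $\alpha$ followed by $\beta$.

In a triangulated category, we put $\Hom^*(X,Y):=\bigoplus_i\Hom(X,Y[i])$.
We write $\tria\mathcal X$ for the smallest strictly full triangulated subcategory containing $\mathcal X$.
For a dg algebra $B$, we write $\mathsf D(B)$ for the derived category and $\per B$ for the subcategory of perfect modules.
We refer to \cite{Ke} for dg algebras.

\subsection{Exceptional sequences and exceptional chains}

\begin{definition}[Cf.\ Bondal \cite{Bo}]
Let $\mathcal D$ be a $\kk$-linear triangulated category.
An object $Q$ is \emph{exceptional} if $\Hom^*(Q,Q)=\kk$.
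A sequence $(Q_1,\ldots,Q_n)$ of exceptional objects is a \emph{full exceptional sequence} if $\Hom^*(Q_s,Q_t)=0$ for $s>t$ and $\mathcal D=\tria(Q_1,\ldots,Q_n)$.
\end{definition}

The following is a weak form of the chains studied in \cite{I,T}.

\begin{definition}\label{chain}
Let $A$ be an algebra, and fix a numbering of $e_1,\ldots,e_n$.
Put $f_t:=e_1+\cdots+e_t$ and $A_t:=f_tAf_t$.
We call
\begin{equation}\label{ch}
\proj A=\add f_nA\supset\add f_{n-1}A\supset\cdots\supset\add f_0A=0
\end{equation}
an \emph{exceptional chain} if the following conditions hold for $1\leq t\leq n$:
\begin{enumerate}
\item[(a)] $\gl A_t<\infty$;
\item[(b)] the simple $A_t$-module $S(t)f_t$ is exceptional in $\Db(\mod A_t)$.
\end{enumerate}
\end{definition}

\begin{example}
Assume that the ideals $Af_tA$ form a heredity chain.
Then each $A_t$ is quasi-hereditary, and the derived category of $A_t/A_tf_{t-1}A_t\cong\kk$ embeds fully in that of $A_t$ (see \cite{CPS,DR}).
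Hence \eqref{ch} is an exceptional chain.
In particular, such a chain exists if $\gl A\leq2$.
\end{example}

\begin{example}[Green \cite{G}, Happel \cite{H2}]\label{fib}
Let $A$ be given by arrows $\alpha_1,\alpha_2\colon1\to2$ and $\beta\colon2\to1$ with relations $\alpha_2\beta$ and $\beta\alpha_1$.
Its longest nonzero path is $\alpha_1\beta\alpha_2$, so its Loewy length is four.
We have
\[
\rad P(1)\cong P(2)\oplus S(2),\qquad \rad P(2)\cong P(1)/\alpha_1A,\qquad \alpha_1A\cong P(2),
\]
and hence $\gl A=3$.
The matrix $(\dim e_iAe_j)$ is $\left(\begin{smallmatrix}2&3\\1&2\end{smallmatrix}\right)$.
Thus an object of class $a[P(1)]+b[P(2)]$ has Euler characteristic $2(a+b)^2$ with itself.
Therefore $\Db(\mod A)$ has no exceptional object, and $\proj A$ has no exceptional chain.
\end{example}

\section{Two-step dg algebras}

\subsection{Reduced two-step dg algebras}
Let $R=\kk e_1\times\cdots\times\kk e_n$, and let $V$ be a finite dimensional graded $R$-bimodule concentrated in positive degrees.
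We write $T(V)$ for its tensor algebra over $R$, and put $T^{\geq m}(V):=\bigoplus_{i\geq m}V^{\otimes_R i}$.

\begin{definition}
Let $B=(T(V),\delta)$ be a dg algebra whose differential has degree one and vanishes on $R$.
\begin{itemize}
\item[(1)] We call $B$ \emph{two-step} if it is equipped with a graded subbimodule $U\subset V$ such that
\[
\delta(U)\subset U\qquad\text{and}\qquad \delta(V)\subset V\oplus T^{\geq2}(U).
\]
\item[(2)] We call it \emph{reduced} if moreover $\delta(V)\subset T^{\geq2}(U)$. In this case $\delta(U)=0$.
\end{itemize}
\end{definition}

We always use a homogeneous basis of $V$ which is a union of bases of the spaces $e_iVe_j$ and contains a basis of $U$.
Its elements in $e_iVe_j$ are called \emph{arrows} from $i$ to $j$.
Then the paths form a basis of $B$.

The first lemma is the usual passage to a minimal model.
We need to check that it preserves the two-step condition.

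\begin{lemma}\label{reduce}
For any two-step dg algebra $B$, there is a quasi-isomorphism from $B$ to a reduced two-step dg algebra which is the identity on $R$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$.
Assume that $B$ is not reduced.
Then there is a homogeneous element $v$ of some $e_iVe_j$ such that
\[
\delta v=w+p,\qquad 0\neq w\in V,\quad p\in T^{\geq2}(U).
\]
If $\delta(U)\neq0$, we take $v$ in $U$, so that $w\in U$ and $p=0$.
If $\delta(U)=0$, then $v\notin U$.
Since $v$ and $w$ have different degrees, we may take both of them to be arrows.

Each arrow occurring in $p$ belongs to $U$ and has smaller degree than $w$.
Hence neither $v$ nor $w$ occurs in $p$.
Let $V'$ be the span of the remaining arrows, and put $U':=U\cap V'$.
Then $B$ is freely generated over $R$ by $V'$ and $K:=\kk v\oplus\kk\,\delta v$.
The ideal $L$ generated by $K$ is a dg ideal, and the underlying graded algebra of $B':=B/L$ is $T(V')$.

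The projection $B\to B'$ sends $v$ to $0$ and $w$ to $-p\in T^{\geq2}(U')$.
Thus it sends $V$ into $V'\oplus T^{\geq2}(U')$ and $T^{\geq2}(U)$ into $T^{\geq2}(U')$.
If $\delta(U)\neq0$, it also sends $U$ into $U'$.
So in both cases $B'$ is two-step with respect to $U'$.

For $m\geq1$, there is an isomorphism of complexes
\[
L^m/L^{m+1}\cong B'\otimes_R(K\otimes_RB')^{\otimes_Rm}.
\]
The right hand side is acyclic since so is $K$.
As $L^m$ is concentrated in degrees at least $m$, it follows that $L$ is acyclic.
Hence $B\to B'$ is a quasi-isomorphism, and we apply the induction hypothesis to $B'$.
\end{proof}

The next lemma is the key observation.
It plays the role of the choice of a projective module of minimal Loewy length in \cite{Z,DR}.
Here we choose a cohomology class of maximal degree instead.

\begin{lemma}\label{vertex}
Let $B$ be a reduced two-step dg algebra with $n\geq1$ and $\dim H^*(B)<\infty$.
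Then there is a vertex $j$ such that $e_jV\subset U$ and $e_jVe_j=0$.
\end{lemma}

\begin{proof}
Since $H^0(B)=R$, there is a largest $m$ with $H^m(B)\neq0$.
Choose a vertex $j$ and a cocycle $\xi\in Be_j$ of degree $m$ which is not a coboundary.

(i) We claim that $e_jV\subset U$.
Otherwise there is an arrow $\rho\notin U$ starting at $j$.
Sorting paths by their last arrow, we write
\[
\delta\rho=\sum_xp_xx,
\]
where $x$ runs over the arrows in $U$ and $p_x\in T^{\geq1}(U)$ is homogeneous.
Each $p_x$ is a cocycle in positive degree, and hence $\xi p_x=\delta\eta_x$ for some homogeneous $\eta_x$.
Then
\[
z:=\xi\rho-(-1)^m\sum_x\eta_xx
\]
is a cocycle of degree $m+\deg\rho>m$.
Thus $z=\delta y$, and we may assume that $y\in T^{\geq1}(V)$ is homogeneous.
Write $y=\sum_vy_vv$, where $v$ runs over all arrows and the paths in $y_v$ end at the source of $v$.
Then
\[
z=\sum_v(\delta y_v)v+\sum_v(-1)^{\deg y_v}y_v\,\delta v.
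\]
Every path in the second sum ends with an arrow in $U$.
Comparing the paths ending with $\rho$, we obtain $\xi=\delta y_\rho$, a contradiction.

(ii) By (i), all arrows $x$ starting at $j$ are cocycles.
Writing $t(x)$ for the target of $x$, we have an isomorphism of dg $B$-modules
\begin{equation}\label{free}
e_jT^{\geq1}(V)=\bigoplus_xxB\cong\bigoplus_xe_{t(x)}B[-\deg x].
\end{equation}
As a complex, \eqref{free} is a direct summand of $e_jB$ with complement $\kk e_j$.
If $t(x)=j$ for some $x$, then $\dim H^*(e_jB)\geq1+\dim H^*(e_jB)$, which is impossible.
\end{proof}

\subsection{Elimination of vertices}
We now remove the vertices one at a time.

\begin{theorem}\label{elim}
Let $B$ be a two-step dg algebra with $\dim H^*(B)<\infty$.
After renumbering the vertices, there are triangles
\[
X_t\to e_tB\to Q_t\to X_t[1]\qquad(1\leq t\leq n)
\]
in $\mathsf D(B)$ with the following properties:
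\begin{enumerate}
\item[(a)] $X_t$ is a finite direct sum of shifts of modules $e_jB$ with $j>t$;
\item[(b)] $\Hom^*(e_jB,Q_t)=0$ for $j>t$;
\item[(c)] $Q_t$ is exceptional.
\end{enumerate}
In particular, $(Q_1,\ldots,Q_n)$ is a full exceptional sequence in $\tria(e_1B,\ldots,e_nB)$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being empty.
A quasi-isomorphism $B\to B'$ which is the identity on $R$ induces an equivalence $\mathsf D(B)\to\mathsf D(B')$ sending $e_jB$ to $e_jB'$.
So we may assume that $B$ is reduced, by Lemma \ref{reduce}.
By Lemma \ref{vertex}, we may also assume that $e_1V\subset U$ and $e_1Ve_1=0$.

(i) Put $X_1:=e_1T^{\geq1}(V)$ and $Q_1:=e_1B/X_1$.
Then (a) holds for $t=1$ by \eqref{free}.
The space $\Hom^*(e_jB,Q_1)=Q_1e_j$ is $\kk$ for $j=1$ and zero for $j>1$.
This gives (b), and hence $\Hom^*(X_1,Q_1)=0$.
Therefore $\Hom^*(Q_1,Q_1)\cong\Hom^*(e_1B,Q_1)=\kk$.

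(ii) Put $f:=1-e_1$. We claim that $fBf$ is two-step.
Since there is no loop at $1$, a path between vertices other than $1$ factors uniquely into arrows avoiding $1$ and paths of length two through $1$.
As $e_1Vf=e_1Uf$, we obtain $fBf=T(V')$ and $fT(U)f=T(U')$ over $fR$, where
\[
V':=fVf\oplus(fVe_1\otimes e_1Uf),\qquad U':=fUf\oplus(fUe_1\otimes e_1Uf).
\]
We have $\delta(U')=0$, and $\delta(vx)=(\delta v)x$ for $v\in fVe_1$ and $x\in e_1Uf$.
Hence
\[
\delta(V')\subset fT^{\geq1}(U)f=U'\oplus T^{\geq2}(U'),
\]
which proves the claim.

(iii) The cohomology $H^*(fBf)=fH^*(B)f$ is finite dimensional, so the induction hypothesis applies to $fBf$.
The functor $-\otimes^{\mathbf L}_{fBf}fB$ is fully faithful on $\per(fBf)$ and sends $e_jBf$ to $e_jB$ for $j>1$.
It carries the triangles for $fBf$ to the desired triangles for $2\leq t\leq n$.

Finally, (a) and descending induction on $t$ show that
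\[
\tria(Q_t,\ldots,Q_n)=\tria(e_tB,\ldots,e_nB).
\]
Together with (b) and (c), this gives the last assertion.
\end{proof}

\section{Algebras with radical cube zero}

\subsection{Existence of exceptional chains}
We apply Theorem \ref{elim} to Koszul dual algebras.
Let $A=R\oplus J$ be a finite dimensional dg algebra in non-positive degrees, where $R=\kk e_1\times\cdots\times\kk e_n$ is a dg subalgebra in degree zero and $J$ is a nilpotent dg ideal.
Put $S(i):=e_iA/e_iJ$.
Its \emph{Cartan matrix} is
\[
C_A:=\Bigl(\sum_p(-1)^p\dim H^p(e_iAe_j)\Bigr)_{i,j}.
\]
If $A$ is smooth, then all finite dimensional dg modules are perfect (see \cite[\S1.3]{O}).
An ordinary algebra has the above form with $J=J(A)$, and its simple modules are perfect precisely when $\gl A<\infty$.

\begin{theorem}\label{dg}
Let $A$ be as above. Assume that $J^3=0$ and that all $S(i)$ are perfect.
After renumbering, $\per A$ has a full exceptional sequence $(Q_1,\ldots,Q_n)$ with triangles
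\begin{equation}\label{tri}
X_t\to S(t)\to Q_t\to X_t[1],
\end{equation}
where $X_t$ is a finite direct sum of shifts of modules $S(j)$ with $j>t$, and $\Hom^*(S(j),Q_t)=0$ for $j>t$.
Moreover $\det C_A=1$.
\end{theorem}

\begin{proof}
Put $S:=\bigoplus_iS(i)$.
We compute its derived endomorphism algebra by the reduced bar resolution over $R$ (see \cite[\S10]{Ke} and \cite[\S7]{CW}).
The result is the dg algebra $B=(T(V),\delta)$, where $V$ is the dual of $J[1]$.
Here $\delta=\delta_1+\delta_2$, where $\delta_1\colon V\to V$ is dual to the differential of $J$ and $\delta_2\colon V\to V\otimes_RV$ is dual to its multiplication.
The bimodule $V$ is concentrated in positive degrees.

Let $U\subset V$ be the annihilator of $J^2$.
Since $J^2$ is a subcomplex, we have $\delta_1(U)\subset U$.
Clearly $\delta_2(U)=0$.
As $J^3=0$, the multiplication of $J$ factors through $(J/J^2)\otimes_R(J/J^2)$, and hence $\delta_2(V)\subset U\otimes_RU$.
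Thus $B$ is two-step.
Since $S$ is perfect, $H^*(B)=\Hom^*(S,S)$ is finite dimensional.

The functor $\mathbf R\!\Hom_A(S,-)$ induces an equivalence
\[
\tria(S(1),\ldots,S(n))\simeq\tria(e_1B,\ldots,e_nB)
\]
sending $S(i)$ to $e_iB$ \cite{Ke}.
So Theorem \ref{elim} gives the triangles \eqref{tri} and a full exceptional sequence in the left hand side.
This category lies in $\per A$, and contains each $e_iA$ because of the filtration by the powers of $J$.
Being generated by an exceptional sequence, it is admissible in $\per A$ \cite{Bo}, and hence closed under direct summands.
Therefore it equals $\per A$.

Let $\chi$ be the Euler form of $\per A$, and put $E:=(\chi(S(i),S(j)))_{i,j}$.
The matrix $(\chi(Q_s,Q_t))_{s,t}$ is unitriangular.
By \eqref{tri}, so is the matrix expressing the classes $[Q_t]$ in terms of the classes $[S(j)]$.
Hence $\det E=1$.
The equalities $[e_iA]=\sum_j(C_A)_{ij}[S(j)]$ and $\chi(e_iA,S(j))=\delta_{ij}$ show that $C_AE$ is the identity matrix.
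Thus $\det C_A=1$.
\end{proof}

We return to ordinary algebras and prove the main theorem.

\begin{theorem}\label{main}
Let $A$ be an algebra with $J(A)^3=0$ and $\gl A<\infty$.
Then $\Db(\mod A)$ has a full exceptional sequence, and $\proj A$ has an exceptional chain.
\end{theorem}

\begin{proof}
Since $\per A=\Db(\mod A)$, the first assertion is part of Theorem \ref{dg}.
We show that \eqref{ch} is an exceptional chain for the numbering given there.
Fix $t$.

Let $s\leq t$.
Then $\Hom^*(S(j),Q_s)=0$ for all $j>t$.
Hence the minimal injective resolution of $Q_s$, which is bounded, has all its terms in $\add(I(1)\oplus\cdots\oplus I(t))$.
The exact functor $(-)f_t$ sends this category fully faithfully to the injective $A_t$-modules.
Therefore $Q_sf_t$ is exceptional in $\Db(\mod A_t)$ and has finite injective dimension.

(a) Apply $(-)f_t$ to the triangles \eqref{tri}.
Since $S(j)f_t=0$ for $j>t$, descending induction on $s$ shows that $S(s)f_t$ has finite injective dimension for all $s\leq t$.
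These are all the simple $A_t$-modules, and so $\gl A_t<\infty$.

(b) Since $X_tf_t=0$, the module $S(t)f_t\cong Q_tf_t$ is exceptional.
\end{proof}

\begin{corollary}\label{maincor}
Let $A\neq0$ be as in Theorem \ref{main}.
Then there is an index $i$ such that $\Ext^p_A(S(i),S(i))=0$ for all $p>0$ and $\gl(1-e_i)A(1-e_i)<\infty$.
\end{corollary}

\begin{proof}
Take $i=n$ in an exceptional chain.
\end{proof}

\begin{remark}
The simple module in Corollary \ref{maincor} corresponds to the vertex which is eliminated last in Theorem \ref{elim}.
In contrast to the case of global dimension two, it need not have projective dimension at most one.
For the algebras of the next subsection, every simple module has projective dimension at least two.
\end{remark}

\subsection{Algebras of large global dimension}
The aim of this subsection is to prove the following result.

\begin{theorem}\label{large}
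\begin{itemize}
\item[{\rm (1)}] For each $n\geq4$, there is an algebra $A$ with $n$ simple modules such that $J(A)^3=0$ and
\[
\left\lfloor\frac{(n+1)^2}{4}\right\rfloor\leq\gl A<\infty .
\]
\item[{\rm (2)}] For each $n\geq7$, there is an algebra with $n$ simple modules, radical cube zero and finite global dimension which is not derived equivalent to any quasi-hereditary algebra.
\end{itemize}
\end{theorem}

We use two-dimensional modules over the exterior algebra in two variables, which carry a parameter through successive syzygies.
Parameters of this kind go back to Schulz \cite{Sch}.
In our construction a projective resolution runs through the same vertices many times, each time with a new parameter.

Fix integers $l,m\geq1$ and distinct scalars $\lambda_0,\ldots,\lambda_m\in\kk$.
Consider the quiver with vertices $0,1,\ldots,l,s_1,\ldots,s_m$ and arrows
\[
\xymatrix@C=28pt{
s_j\ar[r]^{d_j}&0\ar@<2pt>[r]^{x_0}\ar@<-2pt>[r]_{y_0}&1\ar@<2pt>[r]^{x_1}\ar@<-2pt>[r]_{y_1}&\cdots\ar@<2pt>[r]^{x_{l-1}}\ar@<-2pt>[r]_{y_{l-1}}&l\ar[r]^{c_j}&s_j
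}\qquad(1\leq j\leq m),
\]
where the two ends denote the same vertex.
Let $\Lambda=\Lambda(l,m)$ be the algebra whose relations are all paths of length three together with
\begin{gather*}
x_ix_{i+1},\qquad y_iy_{i+1},\qquad x_iy_{i+1}+y_ix_{i+1}\qquad(0\leq i\leq l-2),\\
(y_{l-1}-\lambda_jx_{l-1})c_j,\qquad c_jd_j,\qquad d_j(y_0-\lambda_{j-1}x_0)\qquad(1\leq j\leq m).
\end{gather*}

\begin{proposition}\label{ex}
The algebra $\Lambda(l,m)$ has finite global dimension, and
\[
\Ext^{m(l+2)}_\Lambda(S(l),S(l))\neq0 .
\]
\end{proposition}

\begin{proof}
The indecomposable projective modules have the following bases:
\begin{align*}
P(i)&:\ e_i,\ x_i,\ y_i,\ x_iy_{i+1}\qquad(0\leq i\leq l-2),\\
P(l-1)&:\ e_{l-1},\ x_{l-1},\ y_{l-1},\ x_{l-1}c_1,\ \ldots,\ x_{l-1}c_m,\\
P(l)&:\ e_l,\ c_1,\ \ldots,\ c_m,\\
P(s_j)&:\ e_{s_j},\ d_j,\ d_jx_0.
\end{align*}
For $0\leq i\leq l-1$ and $\lambda\in\kk$, put $g:=y_i-\lambda x_i$ and
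\[
M(i,\lambda):=P(i)/(g\Lambda+e_iJ(\Lambda)^2).
\]
This is the uniserial module of length two on which $y_i$ acts as $\lambda x_i$.
The last relation gives $\Omega S(s_j)\cong M(0,\lambda_{j-1})$.

(i) Let $i\leq l-2$.
Then $\Omega M(i,\lambda)$ has basis $g$, $x_iy_{i+1}$.
We have $gx_{i+1}=-x_iy_{i+1}$ and $gy_{i+1}=\lambda gx_{i+1}$.
Hence $\Omega M(i,\lambda)\cong M(i+1,\lambda)$.

(ii) Let $i=l-1$.
Then $\Omega M(i,\lambda)$ has basis $g,x_ic_1,\ldots,x_ic_m$, and $gc_j=(\lambda_j-\lambda)x_ic_j$.
Hence
\[
\Omega M(l-1,\lambda_0)\cong P(l),\qquad \Omega M(l-1,\lambda_j)\cong N_j\oplus S(s_j)\quad(1\leq j\leq m),
\]
where $N_j:=P(l)/c_j\Lambda$. Clearly $\Omega N_j\cong S(s_j)$.

(iii) By (i) and (ii), we have
\[
\Omega^{l+1}S(s_1)\cong P(l),\qquad \Omega^{l+1}S(s_{j+1})\cong N_j\oplus S(s_j)\quad(1\leq j<m).
\]
Induction on $j$ shows that $\pd S(s_j)=j(l+2)-1$, and that the last term of the minimal projective resolution of $S(s_j)$ is $P(l)$.
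Since $\Omega S(l)\cong\bigoplus_jS(s_j)$, the minimal projective resolution of $S(l)$ ends with $P(l)$ in degree $m(l+2)$.
This gives the non-vanishing assertion.

For $i<l$, the composition factors of $\rad P(i)$ are among the $S(i')$ with $i<i'\leq l$ and the $S(s_j)$.
By descending induction, each $S(i)$ has finite projective dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
(1) Put $m:=\lfloor(n+1)/2\rfloor$ and $l:=n-1-m$.
Then $l\geq1$, the algebra $\Lambda(l,m)$ has $n$ simple modules, and $m(l+2)=\lfloor(n+1)^2/4\rfloor$.
Thus the assertion follows from Proposition \ref{ex}.

(2) Put $l:=n-5$, $\Lambda:=\Lambda(l,3)$ and $d:=3(l+2)=3n-9$.
Choose $r$ with $r^2>\dim\HH^d(\Lambda)$, and let $A$ be the one-point extension of $\Lambda$ by $M:=S(l)^{\oplus r}$.
Then $A$ has $n$ simple modules and finite global dimension.
Since $M$ is semisimple, we have $J(A)^3=0$.
Happel's long exact sequence \cite[\S5]{H1} contains the exact sequence
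\[
\HH^d(\Lambda)\to\Ext^d_\Lambda(M,M)\to\HH^{d+1}(A).
\]
By Proposition \ref{ex}, the middle term has dimension at least $r^2$.
Hence $\HH^{d+1}(A)\neq0$.

Assume that $A$ is derived equivalent to a quasi-hereditary algebra $A'$.
Then $A'$ has $n$ simple modules, and so $\gl A'\leq2n-2$ by \cite{DR}.
Since $\kk$ is algebraically closed, $\HH^p(A')=0$ for $p>\gl A'$ by \cite[\S1]{H1}.
Hochschild cohomology is a derived invariant \cite{R}, and therefore $3n-8=d+1\leq2n-2$.
This contradicts $n\geq7$.
\end{proof}

\end{document}
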